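\documentclass[a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\mydia}{\hfill$\Diamond$}

\title{Stochastic Differential Equations with Generalized and Singular Drift:\\
A Short Proof of the Existence and Uniqueness Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent We give a short proof of the criteria of S.~Blei and H.J.~Engelbert
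for existence and uniqueness in law of symmetric and skew solutions of
one-dimensional equations with generalized and singular drift. Skewness is
absorbed into the drift function, and a countable set of singularities is
removed by the intermediate value theorem. The argument also shows that, for a
countable singular set, every skew solution is good, so that this assumption
can be dropped from the criteria.
\end{abstract}
\hrule

\section{Introduction and Preliminaries}

All processes in this note are adapted to a filtration satisfying the usual
conditions on a probability space $(\Omega,\mathcal F,\mathbf P)$, which may
depend on the process. To allow for explosion we use the state space
$\Rb=[-\infty,+\infty]$. Labels of the form (A.$n$) point to the Appendix,
which lists the textbook facts on continuous semimartingales that we need.

A \emph{drift function} is a right-continuous function $f:\R\to[0,\infty)$ of
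locally bounded variation for which $1/f$ is locally integrable (with
$1/0=+\infty$). Given such an $f$ and a Borel function $b:\R\to\R$, S.~Blei and
H.J.~Engelbert \cite{BE} study the equation with \emph{generalized and singular
drift}
\begin{equation}\label{eq:main}
 X_t=X_0+\int_0^t b(X_s)\,\dd B_s+\int_\R \ell(t,x)\,\dd f(x).
\end{equation}
Here $\ell$, which is written $L_m^X$ in \cite{BE}, is the local time of $X$
with respect to the measure $2f(x)\,\dd x$.

\begin{defi}\label{def:sol}
Let $X$ be a continuous $\Rb$-valued process with $X_0\in\R$, and let
$S=\inf\{t\ge0:|X_t|=\infty\}$. We call $X$ a \emph{solution} of
Eq.~\eqref{eq:main} if it has the following properties.

(i) $X$ is stopped at $S$ and is a semimartingale up to $S$.

(ii) There is an adapted non-negative random field $\ell(t,x)$, $t<S$,
$x\in\R$, a.s.\ continuous and increasing in $t$ and right-continuous with left
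limits in $x$, such that for Borel $\varphi\ge0$,
a.s.,\footnote{One null set serves for all $\varphi$, since it suffices to
consider indicators of intervals with rational endpoints.}
\begin{equation}\label{eq:occ}
 \int_0^t\varphi(X_s)\,\dd\qv X_s=\int_\R\varphi(x)\,\ell(t,x)\,2f(x)\,\dd x,
 \qquad t<S.
\end{equation}

(iii) For some Wiener process $B$ of the filtration, \eqref{eq:main} holds
a.s.\ for all $t<S$.
\end{defi}

We write $u_-$ for the left limits of a function $u$ and put
\[
 F_-=\{f_-=0\},\qquad F=F_-\cup\{f=0\},\qquad
 G(x)=\int_0^x\frac{\dd y}{f(y)},\quad x\in\Rb.
\]
The \emph{singular set} $F$ is a Lebesgue null set. Since $f\wedge f_-$ is
lower semicontinuous, $F$ is closed and $f$ is bounded away from zero on every
compact set disjoint from $F$. A \emph{skewness parameter} is a signed Radon
measure $\nu$ (a finite signed measure on each bounded interval) which is
carried by $F_-$ and satisfies $\nu(\{a\})<1/2$ for all $a$.

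\begin{defi}
A solution $X$ is \emph{good} if $G(X)$ is a semimartingale up to $S$. It is
\emph{symmetric} if, a.s., $\ell(t,\cdot)$ is continuous for all $t<S$. It is
\emph{$\nu$-skew} if, a.s.,
\begin{equation}\label{eq:skew}
 \ell(t,a)-\ell(t,a-)=2\,\nu(\{a\})\,\ell(t,a),\qquad t<S,\ a\in F_-.
\end{equation}
Solutions of a given kind are \emph{unique in law} if any two of them with the
same initial distribution have the same law on $C([0,\infty),\Rb)$.
\end{defi}

For a Borel function $\sigma$, let $N_\sigma=\{\sigma=0\}$ and let $E_\sigma$
be the set of points having no neighbourhood on which $\sigma^{-2}$ is
integrable. We abbreviate
\[
 N=N_b,\qquad E=E_{b/\sqrt f}\,.
\]
The main result of \cite{BE} consists of its Theorems 5.16 and 5.19, with
Theorems 4.6 and 4.8 as the symmetric case.\footnote{We use the numbering of
the arXiv version of \cite{BE}.} For countable $F$, good $\nu$-skew solutions
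exist for all initial distributions if and only if $E\subseteq N$, and they
exist and are unique in law if and only if $E=N$. For arbitrary $F$, the
inclusion $E\subseteq N$ still gives existence, and a strict inclusion rules
out uniqueness. We prove all of these statements in Theorem~\ref{thm:skew}.

When $F$ is empty, Eq.~\eqref{eq:main} is an equation with generalized drift of
the kind treated by J.M.~Harrison and L.A.~Shepp \cite{HS}, J.F.~Le Gall
\cite{LG}, and H.J.~Engelbert and W.~Schmidt \cite{ES85,ES91}. In that case $G$
is a difference of convex functions, and the It\^o--Tanaka formula shows that
$G(X)$ has no drift. This is the transformation of A.K.~Zvonkin \cite{Z}. The
use of $\ell$ in such equations is due to H.J.~Engelbert and J.~Wolf \cite{EW},
and S.~Blei \cite{B} applied it to Bessel processes, for which $F=\{0\}$.
Related diffusions with $b=1$ have been studied through Dirichlet forms by
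Y.~Ouknine, F.~Russo and G.~Trutnau \cite{ORT} and by L.~Li \cite{Li}.

When $F$ is not empty, the It\^o--Tanaka formula does not apply to $G$. In
\cite{BE} the drift of $G(X)$ is first written as a series over the components
of $\R\setminus F$. For good solutions, a second approximation identifies this
drift, and a comparison of local times then leads to an equation with
generalized drift. We replace these steps by two observations.

The first is that, for a symmetric solution, the error in Tanaka's formula for
$G(X\wedge a)$ depends continuously on the level $a$ and is locally constant
off $F$. If $F$ is countable, it must therefore be constant. This needs neither
an approximation of $G$ nor the assumption that $X$ is good. The second is that
Eq.~\eqref{eq:main} does not change when $f$ is multiplied by a positive
function varying only on $F_-$. For a suitable factor, the $\nu$-skew solutions
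become the symmetric ones, so the skew case needs no theory of its own.

It follows in particular that every skew solution is good if $F$ is countable.
In \cite{BE} this is obtained when the accumulation points of $F$ form a
locally finite set, from a criterion (Theorem 3.26 there) whose proof is
deferred to Blei's thesis.

Section~\ref{sec:lt} contains a lemma on $\ell$, and Section~\ref{sec:space}
the first observation. The criteria are derived for symmetric solutions in
Section~\ref{sec:sym} and, by the second observation, for skew solutions in
Section~\ref{sec:skew}. No result of \cite{BE} is assumed; calculations that we
share with it are credited where they occur.

Apart from the Appendix, we quote only the classical theorem on the equation
without drift
\begin{equation}\label{eq:nodrift}
 Y_t=Y_0+\int_0^t\sigma(Y_s)\,\dd B_s,\qquad t\ge0,
\end{equation}
whose solutions are understood to be weak solutions, real-valued for all time.
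It is due to Engelbert and Schmidt \cite{ES85}; see also \cite{KS}, Theorems
5.5.4 and 5.5.7. The proof in \cite{BE} quotes this theorem as well, together
with its extension to generalized drift, which we do not need.

\begin{theorem}\label{thm:ES}
Let $\sigma:\R\to\R$ be a Borel function. Eq.~\eqref{eq:nodrift} has a solution
for each initial distribution if and only if $E_\sigma\subseteq N_\sigma$. It
has a solution, unique in law, for each initial distribution if and only if
$E_\sigma=N_\sigma$.
\end{theorem}

\section{Properties of the Local Time $\ell$}\label{sec:lt}

For a solution $X$ of Eq.~\eqref{eq:main}, put
\[
 M_t=\int_0^t b(X_s)\,\dd B_s,\qquad V_t=\int_\R\ell(t,x)\,\dd f(x),
 \qquad t<S,
\]
and let $L^X$ be the right semimartingale local time of $X$. The following
facts are found in \cite{BE}, Section 2. We read off the support of
$\ell(\dd s,x)$ directly from \eqref{eq:occ}, which shortens their proof.

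\begin{lemma}\label{lem:lt}
Almost surely, the following statements hold for all $t<S$.

(i) $L^X(t,\cdot)=2f\,\ell(t,\cdot)$, and $\ell(t,\cdot)$ is bounded with
compact support.

(ii) $V$ has bounded variation on $[0,t]$, and for bounded Borel $u$,
\[
 \int_0^t u(X_s)\,\dd V_s=\int_\R u(x)\,\ell(t,x)\,\dd f(x).
\]

(iii) $\ell(t,\cdot)$ is continuous at every point outside $F_-$.
\end{lemma}

\begin{proof}
By \eqref{eq:occ} and \eqref{A:occ}, $L^X(t,\cdot)$ and $2f\ell(t,\cdot)$ are
right-continuous densities of the same measure, so they are equal. Since $f>0$
a.e., \eqref{eq:occ} also shows that $\ell(0,\cdot)=0$ and that, for $r\le t$,
the function $\ell(t,\cdot)-\ell(r,\cdot)$ vanishes off the compact set
$X([r,t])$: this holds almost everywhere, hence everywhere by right-continuity.
Taking $r=0$ completes (i), as a function with finite one-sided limits is
locally bounded.

It also follows that $\ell(\cdot,x)$ is locally constant on $\{s:X_s\ne x\}$.
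Thus the measure $\ell(\dd s,x)$ is carried by $\{s:X_s=x\}$, and Fubini's
theorem gives (ii).

Finally, by (i) and by (ii) with $u=\ind_{\{a\}}$, formula \eqref{A:jump} reads
\[
 f(a)\,\ell(t,a)-f(a-)\,\ell(t,a-)=\bigl(f(a)-f(a-)\bigr)\,\ell(t,a).
\]
Hence $f(a-)\bigl(\ell(t,a)-\ell(t,a-)\bigr)=0$, which proves (iii).
\end{proof}

By (ii) we have $\qv X=\qv M$. By (iii) the symmetric solutions are exactly the
$\nu$-skew solutions for $\nu=0$.

\section{Space Transformation}\label{sec:space}

Let $I$ be the open interval $G(\R)$, and let $H:G(\Rb)\to\Rb$ be the
continuous inverse of $G$. To keep the coefficients finite, we set $g=1/f$ on
$\{f>0\}$ and $g=1$ on the null set $\{f=0\}$. From now on,
Eq.~\eqref{eq:nodrift} is taken with
\[
 \sigma=(bg)\circ H\ \text{ on } I,\qquad \sigma=0\ \text{ on }\R\setminus I.
\]
The substitution $y=G(x)$ gives, for Borel $\varphi\ge0$,
\begin{equation}\label{eq:subst}
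 \int_I\varphi(H(y))\,\dd y=\int_\R\varphi(x)\,g(x)\,\dd x.
\end{equation}

The next theorem is the main step. The local identity \eqref{eq:local} in its
proof also occurs in the proof of \cite{BE}, Theorem 3.3. The difference lies
in the passage across $F$, where we use the elementary fact that a continuous
real function on an interval is constant if its range is countable.

\begin{theorem}\label{thm:G}
Let $F$ be countable and let $X$ be a symmetric solution of
Eq.~\eqref{eq:main}. Then $Y=G(X)$ solves Eq.~\eqref{eq:nodrift}. In
particular, $X$ is good.
\end{theorem}

\begin{proof}
By \eqref{eq:occ} and Lemma~\ref{lem:lt}(i),
$\int_0^t g^2(X_s)\,\dd\qv M_s=2\int_\R\ell(t,x)g(x)\,\dd x<\infty$ for $t<S$.
Therefore
\[
 Z_t=\int_0^t g(X_s)\,\dd M_s=\int_0^t\sigma(Y_s)\,\dd B_s,\qquad t<S,
\]
is a continuous local martingale up to $S$. Fix $t\ge0$. On the event
$\{t<S\}$ define
\[
 D(a)=G(X_t\wedge a)-G(X_0\wedge a)-\int_0^t\ind_{\{X_s\le a\}}\,\dd Z_s
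      +\ell(t,a),\qquad a\in\R,
\]
as well as $D(-\infty)=0$ and $D(+\infty)=Y_t-Y_0-Z_t$. Put
\[
 \psi(a)=\mathbf E\bigl[\,|D(a)|\wedge1\,;\ t<S\,\bigr],\qquad a\in\Rb.
\]

\emph{The function $\psi$ is constant on each component of $\R\setminus F$.}
Let $[p,q]\subseteq\R\setminus F$. Then $u=\ind_{[p,q)}\,g$ is right-continuous
and of bounded variation, with primitive $\Phi(x)=G(x\wedge q)-G(x\wedge p)$.
By the It\^o--Tanaka formula \eqref{A:ito} and Lemma~\ref{lem:lt}(i), (ii),
\begin{equation}\label{eq:local}
\begin{split}
 \Phi(X_t)-\Phi(X_0)-\int_0^t u_-(X_s)\,\dd M_s
  &=\int_\R\ell(t,\cdot)\,(u_-\,\dd f+f\,\dd u)\\
  &=\ell(t,p)-\ell(t,q),
\end{split}
\end{equation}
because $u_-\,\dd f+f\,\dd u=\dd(uf)$ and $uf=\ind_{[p,q)}$. Since
$u_-=\ind_{(p,q]}\,g$ a.e., the stochastic integral equals
$\int_0^t\ind_{\{p<X_s\le q\}}\,\dd Z_s$. Thus \eqref{eq:local} says that
$D(p)=D(q)$ a.s.\ on $\{t<S\}$.

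\emph{The function $\psi$ is continuous on $\Rb$.} If $a_n\to a$ in $\Rb$, then
on $\{t<S\}$,
\[
 \int_0^t\bigl(\ind_{\{X_s\le a_n\}}-\ind_{\{X_s\le a\}}\bigr)^2\,\dd\qv Z_s
 =2\,\Bigl|\int_a^{a_n}\ell(t,x)\,g(x)\,\dd x\Bigr|\longrightarrow0.
\]
By \eqref{A:conv}, the stochastic integrals in $D(a_n)$ converge in
probability. The rest of $D(a_n)$ converges a.s., because $G$ is continuous and
$\ell(t,\cdot)$ is continuous with compact support. So $D(a_n)\to D(a)$ in
probability on $\{t<S\}$, and $\psi(a_n)\to\psi(a)$.

As $F$ is countable and $\R\setminus F$ has countably many components, $\psi$
takes only countably many values. By the intermediate value theorem it is
constant, whence $\psi(+\infty)=\psi(-\infty)=0$. Since $t$ was arbitrary and
the paths are continuous, $Y=Y_0+Z$ on $[0,S)$ a.s.

It remains to extend the equation beyond $S$. On $\{S<\infty\}$ the path of $Y$
has a limit in $\Rb$ at $S$, so $Z$ is bounded on one side. By \eqref{A:side},
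$Y_S$ is finite and $\int_0^S\sigma^2(Y_s)\,\dd s<\infty$. From time $S$ on,
$Y$ rests at an endpoint of $I$, where $\sigma$ vanishes. Hence
\eqref{eq:nodrift} holds for all $t\ge0$.
\end{proof}

For the converse we first check that the endpoints of $I$ are absorbing.

\begin{lemma}\label{lem:stop}
A solution $Y$ of Eq.~\eqref{eq:nodrift} is a.s.\ constant from the time
$\inf\{t\ge0:Y_t\notin I\}$ on.
\end{lemma}

\begin{proof}
The function $\operatorname{dist}(\cdot,I)^3$ is $C^2$ and its derivatives
vanish on $I$, while $\sigma$ vanishes off $I$. By It\^o's formula,
$\operatorname{dist}(Y_t,I)$ does not depend on $t$. If this distance is
positive, then $Y$ is constant by continuity. Otherwise $Y$ stays in the
closure of $I$. Its distance from a finite endpoint is then a non-negative
local martingale, which cannot leave zero.
\end{proof}

The following theorem is the driftless case of \cite{BE}, Theorem 3.18, and
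rests on the same application of the It\^o--Tanaka formula.

\begin{theorem}\label{thm:H}
Let $F$ be arbitrary and let $Y$ solve Eq.~\eqref{eq:nodrift} with $Y_0\in I$.
Then $X=H(Y)$ is a symmetric good solution of Eq.~\eqref{eq:main}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stop}, $X$ is well defined, continuous, and stopped at its
explosion time $S$, which is the exit time of $Y$ from $I$. Put
$\ell(t,x)=\frac12L^Y(t,G(x))$. This field is adapted, continuous and
increasing in $t$, and continuous in $x$ by \eqref{A:jump}.

By \eqref{eq:subst}, $H$ is a primitive of $f\circ H$ on $I$, and $f\circ H$ is
right-continuous and of locally bounded variation. So \eqref{A:ito} shows that
$X$ is a semimartingale up to $S$ with
\[
 X_t=X_0+\int_0^t f_-(X_s)\,\dd Y_s+\int_\R\ell(t,x)\,\dd f(x),\qquad t<S.
\]
We have $f_-=1/g$ a.e., hence $f_-\circ H=(1/g)\circ H$ a.e.\ by
\eqref{eq:subst}. The stochastic integral therefore equals
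$\int_0^t g(X_s)^{-1}\,\dd Y_s=\int_0^t b(X_s)\,\dd B_s$, which gives
\eqref{eq:main}. Moreover, by \eqref{A:occ} for $Y$ and by \eqref{eq:subst},
\[
 \int_0^t\varphi(X_s)\,\dd\qv X_s
 =\int_I\frac{\varphi}{g^2}(H(y))\,L^Y(t,y)\,\dd y
 =\int_\R\varphi(x)\,\ell(t,x)\,2f(x)\,\dd x,
\]
which is \eqref{eq:occ}. The solution is good because $G(X)=Y$.
\end{proof}

\section{Existence and Uniqueness of Symmetric Solutions}\label{sec:sym}

We can now transfer Theorem~\ref{thm:ES} to Eq.~\eqref{eq:main}. The sets
appearing in it are computed as in \cite{BE}, Lemma 4.1.

\begin{lemma}\label{lem:sets}
$N_\sigma=G(N)\cup(\R\setminus I)$ and $E_\sigma=G(E)\cup(\R\setminus I)$.
\end{lemma}

\begin{proof}
The first identity holds because $g>0$. For open $U\subseteq\R$,
\eqref{eq:subst} gives $\int_{G(U)}\sigma^{-2}\,\dd y=\int_U fb^{-2}\,\dd x$,
so $E_\sigma\cap I=G(E)$. The set $\R\setminus I$ consists of at most two
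half-lines on which $\sigma=0$, and is thus contained in $E_\sigma$.
\end{proof}

\begin{theorem}\label{thm:sym}
(i) Let $F$ be arbitrary and $E\subseteq N$. Then Eq.~\eqref{eq:main} has a
symmetric good solution for each initial distribution. If these solutions are
unique in law, then $E=N$.

(ii) Let $F$ be countable. Then all symmetric solutions are good. They exist
for each initial distribution if and only if $E\subseteq N$. They exist and are
unique in law for each initial distribution if and only if $E=N$.
\end{theorem}

\begin{proof}
Every constant outside $I$ solves Eq.~\eqref{eq:nodrift}, and by
Lemma~\ref{lem:stop} every solution is constant on $\{Y_0\notin I\}$. A
solution remains a solution when it is conditioned on $\{Y_0\in I\}$, or mixed
at time zero with such constant solutions. Consequently, existence (or
uniqueness in law) for all initial distributions on $\R$ is equivalent to the
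same property for all initial distributions on $I$. By Theorem~\ref{thm:ES} and
Lemma~\ref{lem:sets}, Eq.~\eqref{eq:nodrift} is thus solvable for all initial
distributions on $I$ if and only if $E\subseteq N$, and uniquely so if and only
if $E=N$.

By Theorem~\ref{thm:H}, the map $Y\mapsto H(Y)$ sends solutions starting in $I$
to symmetric good solutions of Eq.~\eqref{eq:main}. As $H$ is a homeomorphism,
this map is bijective on initial distributions and injective on laws. This
proves (i). If $F$ is countable, every symmetric solution arises in this way by
Theorem~\ref{thm:G}, and (ii) follows.
\end{proof}

\section{Existence and Uniqueness of Skew Solutions}\label{sec:skew}

The Bessel equation, with $b=1$ and $f(x)=|x|^{\delta-1}$ for $1<\delta<2$,
shows how to proceed. Its skew solutions, studied in \cite{B}, satisfy
$\ell(t,0-)=(1-2\alpha)\,\ell(t,0)$ with $\alpha<1/2$. On the negative
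half-line, multiply $f$ by $1-2\alpha$ and divide $\ell$ by the same number.
Neither $\ell f$ nor $\ell\,\dd f$ changes, since $f$ vanishes at the origin,
but the new local time is continuous. The next lemma is the general form of
this remark.

\begin{lemma}\label{lem:factor}
Let $h:\R\to(0,\infty)$ be right-continuous, with $h$ and $1/h$ of locally
bounded variation, and suppose that $|\dd h|$ is carried by $F_-$. Then
$\wt f=hf$ is a drift function with the same sets $F_-$, $F$ and $E$ as $f$.
Furthermore:

(i) $X$ is a solution for $f$ with local time $\ell$ if and only if it is a
solution for $\wt f$ with local time $\wt\ell=\ell/h$.

(ii) A solution which is good for $\wt f$ is good for $f$.
\end{lemma}

\begin{proof}
The first assertion holds because $hf$ has locally bounded variation and $h$
and $1/h$ are locally bounded. Since $f_-\,\dd h=0$, we have
\[
 \dd\wt f=h\,\dd f+f_-\,\dd h=h\,\dd f.
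\]
Therefore $\wt\ell\,\dd\wt f=\ell\,\dd f$ and $\wt\ell\,\wt f=\ell f$. So
\eqref{eq:main} and \eqref{eq:occ} are unchanged, as is the regularity required
in Definition~\ref{def:sol}(ii). This proves (i).

Let $\wt G$ and $\wt H$ be the transformations belonging to $\wt f$. By
\eqref{eq:subst} for $\wt f$, the function $G\circ\wt H$ is a primitive of
$h\circ\wt H$ on $\wt G(\R)$. If $\wt G(X)$ is a semimartingale up to $S$, then
by \eqref{A:ito} so is $(G\circ\wt H)(\wt G(X))=G(X)$.
\end{proof}

We come to the main theorem. The factor $h$ in its proof is the product
traditionally associated with the atoms of a drift measure, cf.\ \cite{LG},
\cite{ES91} and \cite{ORT}.

\begin{theorem}\label{thm:skew}
Let $\nu$ be a skewness parameter.

(i) Let $F$ be arbitrary and $E_{b/\sqrt f}\subseteq N_b$. Then
Eq.~\eqref{eq:main} has a good $\nu$-skew solution for each initial
distribution. If these solutions are unique in law, then $E_{b/\sqrt f}=N_b$.

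(ii) Let $F$ be countable. Then all $\nu$-skew solutions are good. They exist
for each initial distribution if and only if $E_{b/\sqrt f}\subseteq N_b$. They
exist and are unique in law for each initial distribution if and only if
$E_{b/\sqrt f}=N_b$.
\end{theorem}

\begin{proof}
Put $c(a)=1-2\nu(\{a\})>0$. The atoms of $\nu$ are absolutely summable on
bounded intervals, and hence so are the numbers $\log c(a)$. Define
\[
 h(x)=\prod_{0<a\le x}c(a)^{-1}\ \text{ for } x\ge0,\qquad
 h(x)=\prod_{x<a\le0}c(a)\ \text{ for } x<0.
\]
Then $\log h$ is a right-continuous pure jump function of locally bounded
variation, with all its jumps in $F_-$. Since the exponential is locally
Lipschitz, $|\dd h|$ and $|\dd(1/h)|$ are locally dominated by multiples of
$|\dd\log h|$. So Lemma~\ref{lem:factor} applies to $h$.

We have $h(a-)=c(a)h(a)$ for all $a\in\R$. On the other hand, \eqref{eq:skew}
says that $\ell(t,a-)=c(a)\ell(t,a)$ for $a\in F_-$, and for $a\notin F_-$ this
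identity holds for every solution by Lemma~\ref{lem:lt}(iii). Hence
\eqref{eq:skew} is equivalent to the continuity of $\ell(t,\cdot)/h$. By
Lemma~\ref{lem:factor}(i), \emph{the $\nu$-skew solutions for $f$ are exactly
the symmetric solutions for $hf$}. By Lemma~\ref{lem:factor}(ii), those which
are good for $hf$ are good for $f$. All assertions now follow from
Theorem~\ref{thm:sym} for the drift function $hf$.
\end{proof}

Part (ii) also contains Corollaries 4.11 and 5.20 of \cite{BE}, because $F$ is
countable whenever its accumulation points form a locally finite set.

\begin{remark}
Countability cannot be weakened in the uniqueness criterion. Take $b=1$, so
that $E=N=\emptyset$, and any $f$ with uncountable $F$. The closed set $F$
carries an atomless probability measure $\kappa$, and $\kappa(F_-)=1$ because
$F\setminus F_-$ is countable. So Lemma~\ref{lem:factor} applies to the
continuous function $h(x)=1+\kappa((-\infty,x])$. Let $X$ and $\wt X$ be the
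solutions starting at $x$ which Theorems~\ref{thm:ES} and \ref{thm:H} provide
for $f$ and for $hf$. Both are symmetric good solutions for $f$.

As $\sigma$ is locally bounded away from zero on $I$, the process $X$ leaves
any bounded interval $(p,q)\ni x$ in finite time. By optional stopping, it does
so at $q$ with probability $(G(x)-G(p))/(G(q)-G(p))$. The same is true of
$\wt X$ with $\wt G$ in place of $G$. Since $h$ is not constant, $\wt G$ is not
an affine function of $G$, and the two probabilities differ for some $p<x<q$.
This reflects the singular continuous part of $\nu$ pointed out in \cite{BE}
after Proposition 5.11.\mydia
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

A process is a semimartingale (a local martingale) \emph{up to} a stopping time
$S$ if there are stopping times $S_n\uparrow S$ such that stopping at each
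$S_n$ yields a real-valued semimartingale (local martingale). Let $X=X_0+M+V$
be a continuous semimartingale up to $S$, with local martingale part $M$ and
finite variation part $V$. The next three formulas are taken from \cite{RY},
Chapter VI, (1.5)--(1.7). By stopping, they hold a.s.\ for all $t<S$.

The right local time $L^X(t,x)$ has a version which is continuous and
increasing in $t$ and right-continuous with left limits in $x$. It satisfies
\begin{equation}\label{A:occ}
 \int_0^t\varphi(X_s)\,\dd\qv X_s=\int_\R\varphi(x)\,L^X(t,x)\,\dd x,
 \qquad\varphi\ge0\text{ Borel},
\end{equation}
and
\begin{equation}\label{A:jump}
 L^X(t,a)-L^X(t,a-)=2\int_0^t\ind_{\{a\}}(X_s)\,\dd V_s,\qquad a\in\R.
\end{equation}
By \eqref{A:occ}, an integral $\int u(X_s)\,\dd M_s$ is unaffected by changing
$u$ on a Lebesgue null set. Suppose that $X$ takes its values on $[0,S)$ in an
open interval $J$, and that $\Phi$ is a primitive of a right-continuous
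function $u$ of locally bounded variation on $J$. Then $\Phi(X)$ is a
semimartingale up to $S$, and the It\^o--Tanaka formula states that
\begin{equation}\label{A:ito}
 \Phi(X_t)=\Phi(X_0)+\int_0^t u_-(X_s)\,\dd X_s
           +\frac12\int_J L^X(t,x)\,\dd u(x).
\end{equation}

Finally, let $Z$ be a continuous local martingale up to $S$ with $Z_0=0$.
Stopping $Z$ when $\qv Z$ reaches $\eta$ and applying Chebyshev's inequality
gives
\begin{equation}\label{A:conv}
 \mathbf P\bigl(|Z_t|\ge\varepsilon,\ \qv Z_t<\eta,\ t<S\bigr)
 \le\eta/\varepsilon^2,\qquad\varepsilon,\eta>0.
\end{equation}
If instead $Z$ is stopped on leaving $(-j,k)$, it becomes a bounded martingale.
This martingale has finite total quadratic variation and reaches $k$ with
probability at most $j/(j+k)$. Letting $k\to\infty$, and arguing likewise for
$-Z$, we find that almost surely
\begin{equation}\label{A:side}
 \inf_{t<S}Z_t>-\infty\ \text{ or }\ \sup_{t<S}Z_t<\infty
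 \quad\Longrightarrow\quad\sup_{t<S}\bigl(|Z_t|+\qv Z_t\bigr)<\infty.
\end{equation}

\begin{thebibliography}{99}

\bibitem{B} S.~Blei. On symmetric and skew Bessel processes.
\emph{Stochastic Process. Appl.} 122 (2012), 3262--3287.

\bibitem{BE} S.~Blei and H.J.~Engelbert. One-dimensional stochastic
differential equations with generalized and singular drift.
\emph{Stochastic Process. Appl.} 123 (2013), 4337--4372. arXiv:1209.6159.

\bibitem{ES85} H.J.~Engelbert and W.~Schmidt. On one-dimensional stochastic
differential equations with generalized drift. In \emph{Stochastic Differential
Systems (Marseille-Luminy, 1984)}, Lecture Notes in Control and Inform. Sci.
69, 143--155. Springer, 1985.

\bibitem{ES91} H.J.~Engelbert and W.~Schmidt. Strong Markov continuous local
martingales and solutions of one-dimensional stochastic differential equations,
III. \emph{Math. Nachr.} 151 (1991), 149--197.

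\bibitem{EW} H.J.~Engelbert and J.~Wolf. Strong Markov local Dirichlet
processes and stochastic differential equations.
\emph{Theory Probab. Appl.} 43 (1999), 189--202.

\bibitem{HS} J.M.~Harrison and L.A.~Shepp. On skew Brownian motion.
\emph{Ann. Probab.} 9 (1981), 309--313.

\bibitem{KS} I.~Karatzas and S.E.~Shreve. \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed. Springer, 1991.

\bibitem{LG} J.F.~Le Gall. One-dimensional stochastic differential equations
involving the local times of the unknown process. In \emph{Stochastic Analysis
and Applications}, Lecture Notes in Math. 1095, 51--82. Springer, 1984.

\bibitem{Li} L.~Li. On general skew Brownian motions. arXiv:1812.08415.

\bibitem{ORT} Y.~Ouknine, F.~Russo and G.~Trutnau. On countably skewed Brownian
motion with accumulation point. \emph{Electron. J. Probab.} 20 (2015).
arXiv:1308.0441.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
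Motion}, 3rd ed. Springer, 1999.

\bibitem{Z} A.K.~Zvonkin. A transformation of the phase space of a diffusion
process that removes the drift. \emph{Math. USSR Sb.} 22 (1974), 129--149.

\end{thebibliography}
\end{document}
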